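# The Y-law for three static quarks in lattice gauge theory at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $SU(3)$ Kogut–Susskind Hamiltonian
$$H=\sum_l K_l-\lambda\sum_p 2\operatorname{Re}\operatorname{tr}U_p$$
on $\mathbb Z^d$, $d\ge2$, for small $\lambda$. We prove that the energy of three static quarks equals the least length of three strings meeting at a junction, up to an error logarithmic in their distances. Length is measured in a norm, which is determined by the quark–antiquark potential. We also prove that the competing $\Delta$-law fails for all small $\lambda>0$. The proof rests on an energy lower bound that shows where the flux can be cut at bounded cost. The quarks may be in arbitrary positions.

## 1. Introduction

Our subject is the energy of three static quarks for the Kogut–Susskind Hamiltonian [15]
$$H_\Lambda=\sum_{l\in E(\Lambda)}K_l-\lambda w_\Lambda,\qquad w_\Lambda=\sum_{p\subset E(\Lambda)}2\operatorname{Re}\operatorname{tr}U_p. \tag{1.1}$$
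It acts on $L^2(G^{E(\Lambda)})$, where $G=SU(3)$ carries normalized Haar measure. The notation is as follows.

- $\Lambda\subset\mathbb Z^d$, $d\ge2$, is a *box*, that is, a product of finite intervals. $E(\Lambda)$ is the set of links with both ends in $\Lambda$, oriented in the positive coordinate directions.
- $U_p$ is the product of the link variables $U_l\in G$ around the plaquette $p$.
- $K_l$ is minus the Laplacian in $U_l$. The bi-invariant metric is normalized so that the entries of $U_l$ have eigenvalue $1$.
- $\lambda\ge0$ is proportional to the inverse fourth power of the gauge coupling. Thus small $\lambda$ means strong coupling.

The operator $H_\Lambda$ commutes with the gauge transformations $U_{(u,u')}\mapsto g_uU_{(u,u')}g_{u'}^{-1}$. A *charge* is a finitely supported map $q:\mathbb Z^d\to\mathbb Z/3$. Let $r_q$ be the irreducible representation of the gauge group whose factor at the site $z$ is $\mathbf 1$, $\mathbf 3$ or $\bar{\mathbf 3}$, according as $q(z)=0$, $1$ or $-1$. The *sector* of $q$ is the isotypic subspace of type $r_q$.

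For a triple of sites $x=(x_1,x_2,x_3)$, let $V^\Lambda(x)$ be the lowest eigenvalue of $H_\Lambda$ in the sector of $\delta_{x_1}+\delta_{x_2}+\delta_{x_3}$, minus the lowest eigenvalue of $H_\Lambda$. The triple $(a,b,b)$ has charge $\delta_a-\delta_b$, so it describes a quark and an antiquark.

Suppose that a quark–antiquark pair at a large separation $z$ has energy close to $\sigma(z)$. Two laws have been proposed for three distant quarks:
$$\text{Y-law:}\quad \min_y\sum_{i=1}^3\sigma(x_i-y),\qquad\qquad \Delta\text{-law:}\quad \frac12\sum_{i<j}\sigma(x_i-x_j).$$
We decide between them at strong coupling. Write $|z|$ for the $\ell^1$ norm, and set
$$\ell(x)=\frac12\sum_{i<j}|x_i-x_j|,\qquad \mathcal L(t)=\log(2+t).$$

**Theorem 1.1.** *There are constants $\lambda_0,C>0$, depending only on $d$, such that the following holds for $0\le\lambda\le\lambda_0$.*

*a. The limit $V(x)=\lim_{\Lambda\uparrow\mathbb Z^d}V^\Lambda(x)$ exists for every triple $x$. We write $v(z)=V(z,0,0)$.*

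*b. There is a norm $\sigma$ on $\mathbb R^d$, invariant under permutations and sign changes of the coordinates, such that*
$$|v(z)-\sigma(z)|\le C\lambda\,\mathcal L(|z|),\qquad z\in\mathbb Z^d. \tag{1.2}$$

*c. For every triple $x$,*
$$\Big|V(x)-\min_{y\in\mathbb Z^d}\sum_{i=1}^3\sigma(x_i-y)\Big|\le C\lambda\,\mathcal L(\ell(x)). \tag{1.3}$$

At $\lambda=0$ the norm is $|\cdot|$, and both laws give exactly $\ell(x)$. Our second result shows that they separate at first order in $\lambda$.

**Theorem 1.2.** *For fixed integers $a,b\ge0$ with $a+b>0$, as $\lambda\to0$,*
$$\sigma(ae_1+be_2)=(a+b)\Big(1-\frac{2\lambda}{3\pi}\sin\frac{\pi a}{a+b}\Big)+o(\lambda). \tag{1.4}$$
*For the triple $x=(0,Re_1,Re_2)$,*
$$\lim_{R\to\infty}\frac1R\Big(V(x)-\frac12\sum_{i<j}v(x_i-x_j)\Big)=\frac{2\lambda}{3\pi}+o(\lambda). \tag{1.5}$$
*Consequently, for all small $\lambda>0$, there is no even function $f$ such that $V(x)=\sum_{i<j}f(x_i-x_j)+o(\ell(x))$ as $\ell(x)\to\infty$.*

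The Y-law comes from the flux tube picture of baryons and the leading term of the strong coupling expansion [15, 10, 13]. Cornwall argued for the $\Delta$-law in 1996 [7], and later revised his argument in favor of the Y-law [8]. Early simulations supported the $\Delta$-law; see [3]. More accurate ones support the Y-law at large distances [22, 9], although their interpretation is still discussed [18]. Effective string theory assumes the Y shape and computes corrections to it [17].

On the rigorous side, Osterwalder and Seiler [21] proved the area law bound at strong coupling in the Euclidean theory. Such bounds give linear confinement, but they do not identify the coefficient that distinguishes the two laws. A Y-law is known for three-point connections in subcritical Bernoulli percolation [6]. We know of no earlier proof for (1.1) at any $\lambda>0$.

The difficulty is that the number of ground states at $\lambda=0$ grows exponentially with the distances, unless the strings follow the axes. Kogut, Sinclair, Pearson, Richardson and Shigemitsu [16] found that off-axis strings have unbounded fluctuations at every finite coupling. The free fermion calculation behind (1.4) is theirs. What we add to it is the justification of the order of limits, with the distance tending to infinity first.

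Our results are at fixed lattice spacing and say nothing about the continuum limit. We do not claim that the logarithmic error is optimal.

The proof has four steps. First, a gauge-equivariant change of variables turns the Hamiltonian into $\sum_lK_l$ plus small local terms that vanish on constants. All later errors are then proportional to the amount of flux, and not to the volume.

Second, slicing by coordinate hyperplanes gives a lower bound which matches the upper bound up to $O(\lambda\ell)$. Comparing a slicing bound with an upper bound to control a triple junction is a technique of Alikakos and Geng [2] for the Allen–Cahn system; see also [1]. Here the comparison shows that most hyperplanes separating the quarks are crossed by exactly one string, with probability at least $1/2$. The state can be cut along such a hyperplane at a cost $O(\lambda)$.

Third, $O(\log\ell)$ cuts confine the junction to a box of bounded size. This compares $V$ with a sum of three values of $v$, from above and from below.

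Fourth, we cut a single string into pieces and reassemble them into two halves. This is Burago's argument for periodic metrics [5], and it gives (1.2).

Section 2 states the change of variables and its consequences. Section 3 contains the lower bound and the cutting lemma. We localize the junction in Section 4 and construct $\sigma$ in Section 5. Theorems 1.1 and 1.2 are proved in Sections 6 and 7. The change of variables is carried out in the Appendix.

## 2. Preliminaries

Constants denoted by $C$ depend only on $d$. We identify operators with their quadratic forms. For a finite set $D$ of links, put $K_D=\sum_{l\in D}K_l$. A *cluster* is a finite connected union of plaquettes, regarded as a set of links.

**Lemma 2.1.** *There are $\lambda_1,C_1>0$, depending only on $d$, with the following property. Let $0\le\lambda\le\lambda_1$ and $\varepsilon=C_1\lambda$. For each cluster $X$ there are a number $a_X\ge0$ and a real, symmetric, gauge-invariant tensor field $A_X$ on $G^X$. The forms $Q_X(F)=\int A_X(dF,d\bar F)$ satisfy*
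$$|Q_X(F)|\le a_XK_X(F),\qquad \sum_{X\ni l}|X|\,a_X\le\varepsilon\quad\text{for every link } l. \tag{2.1}$$
*For every box $\Lambda$, the operator $H_\Lambda-\min\operatorname{spec}H_\Lambda$ is equivalent to*
$$Q^\Lambda=K+\sum_{X\subset E(\Lambda)}Q_X,\qquad K=K_{E(\Lambda)},$$
*through a unitary map that commutes with gauge transformations.*

*Moreover $Q^\Lambda=K+\lambda Q'+Q''$, where $Q'$ does not depend on $\lambda$, $|Q'|\le CK$ and $|Q''|\le C\lambda^2K$. If $F$ is an eigenfunction of $K$, then $Q'(F)=-\int w_\Lambda|F|^2$.*

Normal forms of this kind are familiar from the theory of gapped ground states [4]. We need one that respects gauge invariance and allows the unbounded $K_l$, so we prove the lemma in the Appendix.

From now on
$$\kappa=4000d,\qquad \varepsilon\le1/\kappa .$$
For a finite set $D$ of links, define on $L^2(G^D)$
$$H_D=K_D+\sum_{X\subset D}Q_X+\sum_{X\not\subset D}a_XK_{X\cap D}.$$
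By (2.1),
$$(1-\varepsilon)K_D\le H_D\le(1+\varepsilon)K_D. \tag{2.2}$$
In particular $H_D$ has compact resolvent. For a partition $D=D_1\sqcup\dots\sqcup D_n$ we have
$$\sum_jH_{D_j}-H_D=\sideset{}{'}\sum_X\,(a_XK_X-Q_X), \tag{2.3}$$
where the sum runs over the clusters $X\subset D$ that lie in no single $D_j$. Each term on the right is between $0$ and $2a_XK_X$.

Let $\mathcal H_D(q)\subset L^2(G^D)$ be the sector of $q$, and let $V_D(q)$ be the lowest eigenvalue of $H_D$ on it. We put $V_D(q)=+\infty$ if the sector is zero. Complex conjugation gives $V_D(-q)=V_D(q)$.

For a box $B$ we use the subscript $B$ in place of $E(B)$, and we write
$$V_B(x)=V_B(\delta_{x_1}+\delta_{x_2}+\delta_{x_3}),\qquad v_B(a,b)=V_B(a,b,b)=v_B(b,a).$$
Until Section 6, $H_B$ always means the form just defined.

**Lemma 2.2 (gluing).** *If $D\cap D'=\emptyset$, then*
$$V_{D\cup D'}(q+q')\le V_D(q)+V_{D'}(q').$$
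*The energy $V_D(q)$ is nonincreasing in $D$. For a link $l$ with ends $u,u'$, we have $V_{\{l\}}(\delta_u-\delta_{u'})\le1+\varepsilon$.*

*Proof.* Choose irreducible subspaces of types $r_q$ and $r_{q'}$ in the two lowest eigenspaces. Their tensor product contains a subspace of type $r_{q+q'}$, because $\mathbf3\otimes\bar{\mathbf3}\supset\mathbf1$ and $\mathbf3\otimes\mathbf3\supset\bar{\mathbf3}$. On this subspace $H_D+H_{D'}$ equals $V_D(q)+V_{D'}(q')$, and $H_{D\cup D'}\le H_D+H_{D'}$ by (2.3).

Monotonicity follows because $V_{D'}(0)=0$. For the last claim, use (2.2) with the entries of $U_l$ or of $\bar U_l$. ∎

By a *hyperplane* we mean a set $\{z_k=s\}$ with $s\in\mathbb Z+\frac12$. Exactly $\ell(x)$ hyperplanes separate the points of a triple $x$.

Let $m$ be the coordinatewise median of $x$, and choose monotone lattice paths from the $x_i$ to $m$. Together they cross each separating hyperplane once and cross no other. So they share no link, and their total length is $\ell(x)$. Since $3\delta_m=0$, Lemma 2.2 gives
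$$V_B(x)\le(1+\varepsilon)\ell(x) \tag{2.4}$$
for every box $B$ containing $x$.

## 3. Lower bound for $V_B(x)$

Fix a triple $x$ in a box $B$. For a hyperplane $h$, let $W_h$ be the set of links of $E(B)$ crossing $h$. Let $\chi(h)=1$ if $h$ separates the points of $x$, and $\chi(h)=0$ otherwise.

By the Peter–Weyl theorem, $L^2(G^{E(B)})=\bigoplus_\pi L_\pi$. Here $\pi=(\pi_l)$ labels the links by irreducible representations, and $L_\pi$ is spanned by the matrix coefficients of $\bigotimes_l\pi_l$. Each $L_\pi$ is gauge invariant, and $K_l$ acts on it as the Casimir number $c(\pi_l)$. This number is $0$ for $\mathbf1$, is $1$ for $\mathbf3$ and $\bar{\mathbf3}$, and is at least $9/4$ otherwise.

**Proposition 3.1.** *On $\mathcal H_B(x)$ the spectrum of $K_{W_h}-\chi(h)$ lies in $\{0\}\cup[1,\infty)$. Its kernel corresponds to the labelings with exactly $\chi(h)$ nontrivial links in $W_h$, where a nontrivial label must be $\mathbf3$ or $\bar{\mathbf3}$. Consequently*
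$$(1-\varepsilon)\ell(x)\le V_B(x)\le(1+\varepsilon)\ell(x). \tag{3.1}$$

*Proof.* Consider the gauge transformation equal to $e^{2\pi i/3}I$ on one side of $h$ and to $I$ on the other. It changes only the variables in $W_h$. If $\chi(h)=1$, it acts on $\mathcal H_B(x)$ as a scalar different from $1$, so some link of $W_h$ has a nontrivial label. The first two claims now follow from the values of $c$.

Summing over $h$ gives $K_{E(B)}\ge\ell(x)$ on $\mathcal H_B(x)$. Together with (2.2) and (2.4), this proves (3.1). ∎

Since the two bounds in (3.1) are close, little energy is left for additional flux. We use this as follows.

**Lemma 3.2 (cutting).** *Let $\tau>0$. There is a set of at most $(6\varepsilon+2/\tau)\ell(x)$ exceptional hyperplanes with the following property. Suppose $h$ is not exceptional and divides $B$ into boxes $B'$ and $B''$.*

*(i) If all three points lie in $B''$, then*
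$$V_{B''}(x)\le V_B(x)+4\tau\varepsilon.$$

*(ii) Suppose $x_1\in B'$ and $x_2,x_3\in B''$, and that no $x_i$ is at distance $\frac12$ from $h$. Then there is a link with ends $u\in B'$ and $u'\in B''$ such that*
$$v_{B'}(x_1,u)+1+V_{B''}(u',x_2,x_3)\le V_B(x)+4\tau\varepsilon. \tag{3.2}$$

*Proof.* Write $\ell=\ell(x)$ and $V=V_B(x)$. Let $F\in\mathcal H_B(x)$ be a normalized eigenfunction with eigenvalue $V$. By (2.2) and (3.1),
$$K_{E(B)}(F)\le(1+3\varepsilon)\ell\le2\ell.$$
Set
$$\xi(h)=K_{W_h}(F)-\chi(h)\ge0,\qquad \omega(h)=\sum_{X\subset E(B),\ X\cap W_h\ne\emptyset}a_XK_X(F).$$
Then $\sum_h\xi(h)\le3\varepsilon\ell$. A cluster $X$ meets at most $|X|$ of the sets $W_h$, so (2.1) gives $\sum_h\omega(h)\le2\varepsilon\ell$.

Call $h$ exceptional if $\xi(h)>\frac12$ or $\omega(h)>\tau\varepsilon$. The number of such $h$ is at most $(6\varepsilon+2/\tau)\ell$.

Let $h$ be nonexceptional, and put $\widetilde H=H_{B'}+H_{W_h}+H_{B''}$. A cluster in $E(B)$ that misses $W_h$ lies in $E(B')$ or in $E(B'')$, since it is connected. Hence (2.3) gives
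$$\widetilde H\ge H_B,\qquad \widetilde H(F)\le V+2\tau\varepsilon .$$
No cluster is contained in $W_h$. So $H_{W_h}$ is a combination of the $K_l$, $l\in W_h$, with coefficients at least $1$. In particular $\widetilde H$ preserves the labels on $W_h$.

Let $P$ be the projection onto the kernel of $K_{W_h}-\chi(h)$. By Proposition 3.1,
$$\|(1-P)F\|^2\le\xi(h)\le\tfrac12 .$$
The function $(1-P)F$ still belongs to $\mathcal H_B(x)$. Therefore
$$\widetilde H(PF)=\widetilde H(F)-\widetilde H\big((1-P)F\big)\le V+2\tau\varepsilon-V\|(1-P)F\|^2\le(V+4\tau\varepsilon)\|PF\|^2. \tag{3.3}$$

In case (i), $PF$ does not depend on the variables in $W_h$. It lies in $\mathcal H_{B'}(0)\otimes\mathcal H_{B''}(x)$, and the claim follows from (3.3).

In case (ii), decompose $PF$ according to which link of $W_h$ is nontrivial and which label it carries. Some nonzero component $F_1$ satisfies the bound in (3.3). Let $u\in B'$ and $u'\in B''$ be the ends of its link, and let $L$ be the nine-dimensional space of matrix coefficients of that link.

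Neither $u$ nor $u'$ is one of the $x_i$, so $F_1$ is invariant under gauge transformations at these two sites. At $u$ and $u'$ the types of the box factors must therefore be dual to those of $L$. At any other site only one factor is acted on. Hence
$$F_1\in\mathcal H_{B'}(\delta_{x_1}+s\delta_u)\otimes L\otimes\mathcal H_{B''}(\delta_{x_2}+\delta_{x_3}-s\delta_{u'})$$
for some $s=\pm1$. A constant central gauge transformation acts trivially on $L^2(G^{E(B')})$, which forces $s=-1$. Since $H_{W_h}\ge1$ on $L$, we obtain (3.2). ∎

## 4. Localization of the junction

In this section and the next we take $\tau=1000d$. A cut then costs $\kappa\varepsilon\le1$, and at most $\ell(x)/(250d)$ hyperplanes are exceptional. From (3.1) and (3.2),
$$|x_1-u|+\ell(u',x_2,x_3)\le(1+3\varepsilon)\ell(x). \tag{4.1}$$

A *band* is a set of $n\ge20$ consecutive parallel hyperplanes. A member of a band is *central* if at least $n/4$ members lie on each side of it. At least $n/2-2\ge2n/5$ members are central.

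Put $\theta=1-1/(32d)$. Fix $C_2=C_2(d)$ so large that
$$C_2\log2\ge160d,\qquad C_2\big(\mathcal L(t)-\mathcal L(\theta t)\big)\ge3\kappa+1\quad\text{for }t\ge80d. \tag{4.2}$$

**Lemma 4.1.** *Let $x$ be a triple in $B$ with $\ell=\ell(x)\ge80d$. After relabeling the points, there is a cut as in (3.2) with*
$$|x_1-u|\le\theta\ell,\qquad \ell(u',x_2,x_3)\le\theta\ell .$$

*Proof.* In each direction, the separating hyperplanes fill the two gaps between the sorted coordinates of the three points. One of these $2d$ gaps is a band with $n\ge\ell/(2d)$. It separates one point, say $x_1$, from the other two.

This band has a central member that is not exceptional, and we cut there. Each of the two terms on the left of (4.1) is at least $n/4\ge\ell/(8d)$. So each is at most $(1+3\varepsilon-\frac1{8d})\ell\le\theta\ell$. ∎

**Proposition 4.2.** *For every triple $x$ in a box $B$ there is $y\in B$ such that*
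$$\sum_{i=1}^3v_B(x_i,y)\le V_B(x)+C_2\varepsilon\,\mathcal L(\ell(x)).$$

*Proof.* We use induction on $\ell=\ell(x)$, for all boxes at once. If $\ell<80d$, let $y$ be the median. By (3.1), the left side is at most $(1+\varepsilon)\ell\le V_B(x)+160d\,\varepsilon$.

Otherwise cut as in Lemma 4.1. The induction hypothesis in $B''$ gives $y\in B''$ with
$$v_{B''}(u',y)+v_{B''}(x_2,y)+v_{B''}(x_3,y)\le V_{B''}(u',x_2,x_3)+C_2\varepsilon\,\mathcal L(\theta\ell).$$
By Lemma 2.2, $v_B\le v_{B''}$ for points of $B''$, and
$$v_B(x_1,y)\le v_{B'}(x_1,u)+1+\varepsilon+v_{B''}(u',y).$$
Using (3.2), we get
$$\sum_iv_B(x_i,y)\le V_B(x)+(\kappa+1)\varepsilon+C_2\varepsilon\,\mathcal L(\theta\ell).$$
Now apply (4.2). ∎

The reverse inequality does not follow directly from Lemma 2.2, because the strings to be joined may overlap. We separate them one scale at a time.

**Proposition 4.3.** *Let $k\in\{2,3\}$, let $x_1,\dots,x_k,y\in B$, and put $S=\sum_i|x_i-y|$. Write*
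$$\mathcal V_B(x)=v_B(x_1,x_2)\ \text{ if }k=2,\qquad \mathcal V_B(x)=V_B(x_1,x_2,x_3)\ \text{ if }k=3.$$
*Then*
$$\mathcal V_B(x)\le\sum_{i=1}^kv_B(x_i,y)+C_2\varepsilon\,\mathcal L(S). \tag{4.3}$$

*Proof.* Let $\ell$ be the number of hyperplanes separating the points $x_i$ from one another. Then $\ell\le S$. By (3.1),
$$\mathcal V_B(x)\le(1+\varepsilon)\ell,\qquad \sum_iv_B(x_i,y)\ge(1-\varepsilon)S.$$
This proves (4.3) if $S<80d$ or $\ell\le\frac34S$. In the remaining case we use induction on $S$.

Let $n_j$ count the hyperplanes that separate exactly $j$ of the $x_i$ from $y$. Then $S=\sum_jjn_j$ and $\ell=\sum_{1\le j<k}n_j$. Hence
$$n_1\ge2\ell-S>S/2.$$
In each direction, the hyperplanes counted by $n_1$ lie in the first or last gap between the sorted coordinates of the $k+1$ points. So there is a band with $n\ge S/(4d)$ that separates one point from $y$ and from the other $x_i$. Since $\mathcal V_B$ is symmetric, we may call this point $x_1$.

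In total, at most $S/(250d)$ hyperplanes are exceptional for one of the triples $(x_i,y,y)$. Choose a central member of the band that is exceptional for none of them. Lemma 3.2 gives
$$v_{B'}(x_1,u)+1+v_{B''}(u',y)\le v_B(x_1,y)+\kappa\varepsilon,$$
$$v_{B''}(x_i,y)\le v_B(x_i,y)+\kappa\varepsilon\qquad(i\ge2).$$
We have $|x_1-u|\ge S/(16d)$. Applying (4.1) to $(x_1,y,y)$ therefore yields
$$|u'-y|+\sum_{i\ge2}|x_i-y|\le\Big(1+3\varepsilon-\frac1{16d}\Big)S\le\theta S.$$
By Lemma 2.2,
$$\mathcal V_B(x)\le v_{B'}(x_1,u)+1+\varepsilon+\mathcal V_{B''}(u',x_2,\dots,x_k).$$
Bound the last term by the induction hypothesis. The total error is at most $(3\kappa+1)\varepsilon+C_2\varepsilon\,\mathcal L(\theta S)$, and (4.2) finishes the proof. ∎

## 5. The string tension

The ground state of a quark–antiquark pair is a superposition of many flux configurations. Still, repeated cutting produces a single path along which the energy is almost additive.

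**Lemma 5.1.** *For $a,b\in B$ there is a lattice path $a=\gamma_0,\dots,\gamma_N=b$ in $B$ such that, whenever $0=t_0\le\dots\le t_k=N$ and $k\ge1$,*
$$\sum_{j=1}^kv_B(\gamma_{t_{j-1}},\gamma_{t_j})\le v_B(a,b)+C_2(k-1)\varepsilon\,\mathcal L(|a-b|).$$

*Proof.* For $k=1$ there is nothing to prove. If $|a-b|<80d$, take a monotone path and use (3.1).

Otherwise apply Lemma 4.1 to $(a,b,b)$. By induction we have a path $\gamma'$ in $B'$ from $a$ to $u$, and a path $\gamma''$ in $B''$ from $u'$ to $b$. Join them by the link $uu'$.

Each of the $k-1$ interior division points lies on $\gamma'$ or on $\gamma''$. Exactly one piece of the joined path contains the link $uu'$. We bound its energy by gluing the last piece of $\gamma'$, the link, and the first piece of $\gamma''$. For the other pieces we use monotonicity. The sum is then at most
$$v_{B'}(a,u)+1+\varepsilon+v_{B''}(u',b)+C_2(k-1)\varepsilon\,\mathcal L(\theta|a-b|).$$
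For $k\ge2$, the claim follows from (3.2) and (4.2). ∎

The next lemma is a lattice form of the halving lemma used in [5]; see also Hobby and Rice [12].

**Lemma 5.2.** *Let $z\in\mathbb Z^d$. A lattice path from $0$ to $2z$ can be divided into at most $3d+1$ pieces, which can be sorted into two groups of total displacement $z$ each.*

*Proof.* Interpolate the path linearly on $[0,N]$. For $\zeta$ in the unit sphere of $\mathbb R^{d+1}$, divide $[0,N]$ into consecutive intervals of lengths $N\zeta_j^2$. Add the increments of the path over these intervals, with the signs of the $\zeta_j$. This defines an odd continuous map to $\mathbb R^d$, which has a zero by the Borsuk–Ulam theorem.

At such a zero, let $\beta_i$ be the fraction of the $i$th step covered by intervals with $\zeta_j>0$. If $s_i$ is the $i$th step, then $\sum_i\beta_is_i=z$.

In each coordinate direction, the signed sum of the nonintegral $\beta_i$ is an integer. So we can round them to $0$ or $1$ without changing $\sum_i\beta_is_i$. The rounded sequence can change value between two consecutive steps only if one of the $d$ division points lies on one of these steps. Hence it changes value at most $3d$ times. ∎

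For now define
$$V(x)=\inf_BV_B(x)=\lim_{B\uparrow\mathbb Z^d}V_B(x),\qquad v(z)=V(z,0,0).$$
We check that this agrees with the definition in Theorem 1.1.

**Lemma 5.3.** *As $\Lambda\uparrow\mathbb Z^d$, we have $V^\Lambda(x)\to V(x)$. In particular $V$ is invariant under all lattice symmetries.*

*Proof.* Since $Q^\Lambda\le H_{E(\Lambda)}$, we have $\limsup V^\Lambda(x)\le V(x)$.

For the converse, let $\Lambda\supset[-L,L]^d$ with $L$ large. Replace $Q_X$ and $a_X$ by zero for every $X\not\subset E(\Lambda)$, and mark the resulting objects with a hat. Then (2.1) still holds, so Lemma 3.2 applies to them. Also $\widehat V_\Lambda(x)=V^\Lambda(x)$.

Take $\tau=L^{-1/2}$, so that only $O(\sqrt L\,\ell(x))$ hyperplanes are exceptional. Apply Lemma 3.2(i) successively on each of the $2d$ sides, at a distance between $L/4$ and $L/2$ from the origin. We obtain a box $B\subset[-L/2,L/2]^d$ with
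$$\widehat V_B(x)\le V^\Lambda(x)+8d\,\varepsilon L^{-1/2}.$$
A cluster that meets $E(B)$ and is not contained in $E(\Lambda)$ has at least $L/2$ links. By (2.1) and (2.2),
$$H_B\le\widehat H_B+\frac{2\varepsilon}{L}K_{E(B)}\le\Big(1+\frac1L\Big)\widehat H_B.$$
Thus $V(x)\le(1+1/L)\widehat V_B(x)$, which proves the limit. The symmetries of $V$ follow from those of (1.1). ∎

**Proposition 5.4.** *There is a norm $\sigma$ on $\mathbb R^d$, with the symmetries of the lattice, such that*
$$(1-\varepsilon)|z|\le\sigma(z)\le(1+\varepsilon)|z|,\qquad |v(z)-\sigma(z)|\le C\varepsilon\,\mathcal L(|z|)\quad(z\in\mathbb Z^d).$$

*Proof.* Proposition 4.3 with $k=2$ gives
$$v(z+z')\le v(z)+v(z')+C_2\varepsilon\,\mathcal L(|z|+|z'|). \tag{5.1}$$
Let $z\neq0$, and let $B$ contain $0$ and $2z$. Apply Lemma 5.2 to the path from Lemma 5.1. The displacements $z_j$ of the pieces satisfy
$$\sum_jv(z_j)\le v_B(0,2z)+C\varepsilon\,\mathcal L(|z|).$$
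By (3.1), this implies $\sum_j|z_j|\le C|z|$. Now use (5.1) at most $3d$ times in each of the two groups. We get
$$2v(z)\le v_B(0,2z)+C\varepsilon\,\mathcal L(|z|).$$
Take the infimum over $B$, and use (5.1) for the opposite inequality. This gives
$$|v(2z)-2v(z)|\le C\varepsilon\,\mathcal L(|z|).$$
Hence $\sigma(z)=\lim_j2^{-j}v(2^jz)$ exists, and
$$|v(z)-\sigma(z)|\le C\varepsilon\sum_{j\ge0}2^{-j}\mathcal L(2^j|z|)\le C\varepsilon\,\mathcal L(|z|).$$

By (5.1), $\sigma$ is subadditive. It also satisfies $\sigma(2z)=2\sigma(z)$. For $1\le n\le2^j$,
$$2^j\sigma(z)\le\sigma(nz)+(2^j-n)\sigma(z)\le2^j\sigma(z),$$
so $\sigma(nz)=n\sigma(z)$. The bounds (3.1) and the lattice symmetries pass to $\sigma$. It therefore extends to a norm, by homogeneity and continuity. ∎

## 6. Proof of Theorem 1.1

Take $\lambda_0=\min\{\lambda_1,1/(C_1\kappa)\}$. Parts (a) and (b) are Lemma 5.3 and Proposition 5.4. For part (c) we may assume $\ell=\ell(x)\ge1$.

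Let $B$ contain $x$, and let $y$ be given by Proposition 4.2. By (3.1), $\sum_i|x_i-y|\le C\ell$. Proposition 5.4 and the inequality $v\le v_B$ then give
$$\sum_i\sigma(x_i-y)\le V_B(x)+C\varepsilon\,\mathcal L(\ell).$$
Minimizing over $y$ and then over $B$ gives the lower bound for $V(x)$ in (1.3).

Conversely, let $y\in\mathbb Z^d$ minimize $\sum_i\sigma(x_i-y)$. Comparison with the median shows that
$$\sum_i|x_i-y|\le(1+3\varepsilon)\ell. \tag{6.1}$$
Let $B\uparrow\mathbb Z^d$ in Proposition 4.3 with $k=3$, and apply Proposition 5.4. We obtain
$$V(x)\le\sum_i\sigma(x_i-y)+C\varepsilon\,\mathcal L(\ell).$$
Since $\varepsilon=C_1\lambda$, this proves (1.3). ∎

**Remark 6.1.** If $m$ is the median, then $\sum_i|x_i-y|\ge\ell+|y-m|$. By (6.1), every optimal junction lies within $3\varepsilon\ell$ of $m$. For example, for the triple $(Re_1,\,Re_2,\,-Re_1-Re_2)$ all three legs have length comparable to $R$.

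## 7. Proof of Theorem 1.2

*Step 1. A string of fixed length.* Let $z=ae_1+be_2$ and $n=a+b$, and put
$$\mu(a,b)=\sum_{j=1}^a2\cos\frac{\pi j}{n+1}.$$
We claim that there is $c=c(d)>0$ such that
$$\Big|v(z)-n+\frac\lambda3\,\mu(a,b)\Big|\le C\lambda^2n^2\qquad\text{if }\lambda n\le c. \tag{7.1}$$

We work with $Q^\Lambda$ in the sector of $\delta_z-\delta_0$, for a box $\Lambda$ containing $0$ and $z$. By Proposition 3.1, the spectrum of $K-n$ there lies in $\{0\}\cup[1,\infty)$. Let $\mathcal N$ be its kernel.

A labeling that occurs in $\mathcal N$ has exactly $n$ nontrivial links. These links connect $0$ to $z$. Otherwise a central gauge transformation on the component of $0$ would act both trivially and nontrivially. So they form a monotone path $\gamma$.

Gauge invariance at the interior sites of $\gamma$ determines the function up to its two end indices. Thus, up to an overall complex conjugation, $\mathcal N$ has the orthonormal basis $\sqrt3\,(\Psi_\gamma)_{ij}$. Here $\gamma$ runs over the monotone paths from $0$ to $z$, and $\Psi_\gamma$ is the product of the link variables along $\gamma$.

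By gauge invariance at the two ends,
$$3\int w_\Lambda\,\overline{(\Psi_\gamma)_{ij}}\,(\Psi_{\gamma'})_{i'j'}=\frac13\,\delta_{ii'}\delta_{jj'}\int w_\Lambda\operatorname{tr}(\Psi_\gamma^*\Psi_{\gamma'}).$$
Multiply one link variable at a time by $e^{2\pi i/3}$. This shows that a plaquette $p$ contributes only if $\gamma'$ is obtained from $\gamma$ by flipping a corner across $p$. In that case the last integral equals $1$, because $\int_G|\operatorname{tr}U|^2=1$ and $\int_G(\operatorname{tr}U)^2=0$.

So the compression of $w_\Lambda$ to $\mathcal N$ is $\frac13J\otimes I_9$, where $J$ is the adjacency matrix of corner flips. Encode $\gamma$ by the positions of its $a$ steps parallel to $e_1$. A flip moves one of these positions to a vacant neighboring one. Hence $J$ is the operator induced on $\bigwedge^a\mathbb C^n$ by the adjacency matrix of a path with $n$ vertices, as in [16]. Its largest eigenvalue is $\mu=\mu(a,b)\ge0$.

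Testing $Q^\Lambda$ with a top eigenvector and using Lemma 2.1 gives
$$V^\Lambda(z,0,0)\le n-\lambda\mu/3+C\lambda^2n.$$

For the lower bound, write a normalized state as $F=F_0+F_1$, with $F_0\in\mathcal N$ and $F_1\perp\mathcal N$. Put $\eta=(K-n)(F_1)$. Then $K(F)=n+\eta$ and $K(F_1)\le(n+1)\eta$. Lemma 2.1 and the Cauchy–Schwarz inequality give
$$Q^\Lambda(F)\ge n+\eta-\frac{\lambda\mu}3-C\lambda n\sqrt\eta-C\lambda n\eta-C\lambda^2(n+\eta).$$
For $\lambda n\le c$, the right side is at least $n-\lambda\mu/3-C\lambda^2n^2$. Both bounds are uniform in $\Lambda$, so (7.1) follows.

*Step 2. Proof of (1.4).* Fix $j\in\mathbb N$, and apply (7.1) and (1.2) to $jz$. For $\lambda jn\le c$,
$$\Big|\sigma(z)-n+\frac{\lambda\,\mu(ja,jb)}{3j}\Big|\le C\lambda^2jn^2+\frac{C\lambda\,\mathcal L(jn)}{j}.$$
Divide by $\lambda$, let $\lambda\to0$, and then let $j\to\infty$. Since
$$\frac{\mu(ja,jb)}j\longrightarrow\frac{2n}\pi\sin\frac{\pi a}n,$$
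we obtain (1.4).

*Step 3. Proof of (1.5).* Put $s=\sigma(e_1)$ and $t=\sigma(e_1+e_2)$. By (1.4),
$$g:=2s-t=\frac{4\lambda}{3\pi}+o(\lambda).$$
By Theorem 1.1, the limit in (1.5) exists and equals $L_Y-L_\Delta$, where
$$L_Y=\min_{y\in\mathbb R^d}\big(\sigma(y)+\sigma(y-e_1)+\sigma(y-e_2)\big),\qquad L_\Delta=s+\frac t2=2s-\frac g2 .$$
The choice $y=0$ gives $L_Y\le2s$. By convexity and symmetry, the minimum is attained at a point $y=r(e_1+e_2)$. The value there is
$$|r|\,t+2\sigma\big((1-r)e_1+re_2\big).$$
Averaging over a sign change shows that $\sigma((1-r)e_1+re_2)\ge|1-r|s$. Averaging over the exchange of $e_1$ and $e_2$ shows that it is also at least $t/2$.

So the value is at least $2s$ if $r\le0$ or $r\ge g/t$. For $0\le r\le g/t$ it is at least $2s-rg\ge2s-g^2/t$. Hence $L_Y-L_\Delta=g/2+O(\lambda^2)$, which is (1.5).

Finally, suppose that $V(x)=\sum_{i<j}f(x_i-x_j)+o(\ell(x))$ with $f$ even. The triples $(z,0,0)$ give $f(z)=\frac12v(z)+o(|z|)$. The limit in (1.5) would then be zero, which is false for small $\lambda>0$. ∎

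## Appendix A. Proof of Lemma 2.1

We expand the logarithm of the vacuum, following Kirkwood and Thomas [14]. We then transport the vacuum measure to Haar measure by Moser's method [20]. In lattice gauge theory such transports are Lüscher's trivializing maps [19]. Below, $\Delta=-\sum_lK_l$.

*Step 1. Norms.* A polynomial on $G^X$ is a finite sum $f(U)=\sum_\pi\operatorname{tr}(\hat f_\pi\pi(U))$ over irreducible representations $\pi=\bigotimes_l\pi_l$. Put
$$\|f\|=\sum_\pi\|\hat f_\pi\|_{\rm trace}.$$
This is the norm of the Fourier algebra [11]. It satisfies $\sup|f|\le\|f\|$ and $\|ff'\|\le\|f\|\,\|f'\|$.

Say that $f$ has *degree at most $N$* if $\sum_l\sqrt{c(\pi_l)}\le N$ for every $\pi$ that occurs. Degrees are subadditive under products. Indeed, $\sqrt{c(\rho)}\le\sqrt{c(\rho')}+\sqrt{c(\rho'')}$ whenever $\rho\subset\rho'\otimes\rho''$, by the triangle inequality applied to the eight generators.

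Let $\partial_\alpha$ be a left-invariant orthonormal frame, with eight fields for each link. A field on the link $l$ preserves the $\pi$-component and multiplies its norm by at most $\sqrt{c(\pi_l)}\le c(\pi_l)$. So if $f$ has degree at most $N$,
$$\sum_\alpha\|\partial_\alpha f\|\le8\min\{N\|f\|,\|\Delta f\|\}. \tag{A.1}$$

A *family of order $n\ge1$* is a translation-covariant collection $f=(f_X)$, indexed by the clusters with $|X|\le4n$. Each $f_X$ is a real gauge-invariant polynomial on $G^X$ of degree at most $4n$. Put $[f]=\sum\|f_X\|$, where the sum runs over one cluster from each translation class.

Families of real, symmetric, gauge-invariant tensors
$$\Theta_X=\sum_{\alpha,\beta}\Theta_X^{\alpha\beta}\,\partial_\alpha\otimes\partial_\beta$$
on $G^X$ are defined in the same way. Their coefficients have degree at most $4n$, and $\|\Theta_X\|=\sum\|\Theta_X^{\alpha\beta}\|$. We regard the inverse metric $\Theta_0=\sum_\alpha\partial_\alpha\otimes\partial_\alpha$ as a family of order $0$, indexed by single links.

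Define the family $\nabla f\cdot\nabla f'$ and the Lie derivative $\mathscr L_{\nabla f}\Theta$ termwise, assigning the term of the pair $(X,X')$ to $X\cup X'$. Such a term vanishes unless $X$ and $X'$ share a link, so orders add.

Given a frame index on $X$ and one on $X'$, at most one translation makes them coincide. Hence (A.1) gives
$$[\nabla f\cdot\nabla f']\le64\,[\Delta f]\,[\Delta f']. \tag{A.2}$$
If $f$ has order $m$ and $\Theta$ has order $n$, the same count gives
$$[\mathscr L_{\nabla f}\Theta]\le C(m+n)\,[\Delta f]\,[\Theta]. \tag{A.3}$$
To see this, put $Z=\nabla f_X$ and use
$$\mathscr L_Z(b\,\partial_\alpha\otimes\partial_\beta)=(Zb)\,\partial_\alpha\otimes\partial_\beta+b\,[Z,\partial_\alpha]\otimes\partial_\beta+b\,\partial_\alpha\otimes[Z,\partial_\beta],$$
$$[Z,\partial_\alpha]=\sum_\gamma\big((\partial_\gamma f_X)[\partial_\gamma,\partial_\alpha]-(\partial_\alpha\partial_\gamma f_X)\,\partial_\gamma\big).$$
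The bracket $[\partial_\gamma,\partial_\alpha]$ vanishes unless both fields belong to one link. Sum over the translates of $X$ and use (A.1). The term $Zb$ contributes at most $Cn\|\Delta f_X\|\,\|b\|$, and the other terms contribute at most $Cm\|\Delta f_X\|\,\|b\|$.

*Step 2. The vacuum and the flow.* Let $w$ be the family $(2\operatorname{Re}\operatorname{tr}U_p)_p$. It has order $1$ and mean zero. Let $^\circ$ denote termwise subtraction of the mean. Define families $\psi_n,\varphi_n$ of order $n$ and mean zero by
$$-\Delta\psi_1=w,\qquad -\Delta\psi_n=\sum_{j=1}^{n-1}(\nabla\psi_j\cdot\nabla\psi_{n-j})^\circ\quad(n\ge2),$$
$$-\Delta\varphi_n=2n\psi_n+2\sum_{j=1}^{n-1}(\nabla\psi_j\cdot\nabla\varphi_{n-j})^\circ\quad(n\ge1).$$
Let $M(t)$ be the solution of $M=[w]t+64M^2$ with $M(0)=0$. It is analytic near $0$. By (A.2), the series $\sum[\Delta\psi_n]t^n$ is majorized by $M$, and $\sum[\Delta\varphi_n]t^n$ is majorized by $2tM'/(1-128M)$. Hence
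$$[\Delta\psi_n]+[\Delta\varphi_n]\le C^n. \tag{A.4}$$

Fix a box $\Lambda$, and put $f^\Lambda=\sum_{X\subset E(\Lambda)}f_X$. This restriction commutes with all the operations above, because $X\cup X'\subset E(\Lambda)$ exactly when both sets lie in $E(\Lambda)$.

By (A.4) and the degree bounds, the series
$$\psi(t)=\sum_nt^n\psi_n^\Lambda,\qquad \varphi(t)=\sum_nt^{n-1}\varphi_n^\Lambda$$
converge with all derivatives for $|t|\le\lambda_1$, where $\lambda_1$ does not depend on $\Lambda$. The recursions say that both
$$-\Delta\psi-|\nabla\psi|^2-tw_\Lambda\qquad\text{and}\qquad \Delta\varphi+2\nabla\psi\cdot\nabla\varphi+2\partial_t\psi$$
are constant on $G^{E(\Lambda)}$.

The first statement shows that $e^{\psi(t)}$ is a positive eigenfunction of (1.1) at coupling $t$. It is therefore the ground state. Let $\Omega_t$ be its normalization.

The second statement shows that $\partial_t\Omega_t^2+\operatorname{div}(\Omega_t^2\nabla\varphi)$ is a constant multiple of $\Omega_t^2$. Its integral vanishes, so it is zero. Thus the flow $T_t$ of $\nabla\varphi(t)$ carries Haar measure to $\Omega_t^2\,dU$.

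The map
$$\mathcal U_\lambda F=\Omega_\lambda\,(F\circ T_\lambda^{-1})$$
is therefore unitary. It commutes with gauge transformations, since $\psi$ and $\varphi$ are gauge invariant. Let $E_\lambda$ be the ground state energy of (1.1). Integration by parts gives
$$\langle\mathcal U_\lambda F,(H_\Lambda-E_\lambda)\,\mathcal U_\lambda F\rangle=\int|\nabla(F\circ T_\lambda^{-1})|^2\,\Omega_\lambda^2=\int(T_\lambda^*\Theta_0^\Lambda)(dF,d\bar F). \tag{A.5}$$

*Step 3. The transported metric.* Iterating the identity $\partial_tT_t^*\Theta=T_t^*\mathscr L_{\nabla\varphi(t)}\Theta$ gives
$$T_\lambda^*\Theta_0^\Lambda=\Theta_0^\Lambda+\sum_{n\ge1}\lambda^nA_n^\Lambda,$$
where
$$A_n=\sum_{k\ge1}\ \sum_{n_1+\dots+n_k=n}\Big(\int_{0<t_1<\dots<t_k<1}\prod_it_i^{n_i-1}\,dt\Big)\,\mathscr L_{\nabla\varphi_{n_1}}\cdots\mathscr L_{\nabla\varphi_{n_k}}\Theta_0 .$$
The integral is at most $1/k!$. By (A.3) and (A.4), the product of Lie derivatives has norm at most $(Cn)^kC^n$. There are $2^{n-1}$ compositions of $n$, and $(Cn)^k/k!\le e^{Cn}$. Hence
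$$[A_n]\le C^n.$$
The same estimate bounds the remainder after $k$ iterations by $C(\Lambda)\sum_{n\ge k}(C\lambda)^n$, because $T_t^*$ is uniformly bounded on continuous tensor fields. After decreasing $\lambda_1$, independently of $\Lambda$, this justifies the expansion.

Put
$$A_X=\sum_n\lambda^nA_{n,X},\qquad a_X=\sum_n\lambda^n\|A_{n,X}\|.$$
The first inequality in (2.1) is immediate. At most $|X|$ translates of $X$ contain a given link, so
$$\sum_{X\ni l}|X|\,a_X\le\sum_{n\ge1}16n^2(C\lambda)^n\le C_1\lambda .$$
By (A.5), the transformed Hamiltonian is $Q^\Lambda$.

Let $Q'$ be the form of $A_1^\Lambda$, and let $Q''$ collect the orders $n\ge2$. Their bounds follow in the same way.

Finally, let $F$ be an eigenfunction of $K$, and differentiate (A.5) at $\lambda=0$. The derivative of $E_\lambda$ is $-\int w_\Lambda=0$. The terms containing the derivative of $\mathcal U_\lambda$ add up to a multiple of $\partial_\lambda\|\mathcal U_\lambda F\|^2=0$. What remains is $Q'(F)=-\int w_\Lambda|F|^2$. ∎
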